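\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Reaches}{\textup{\textsc{Reaches}}}
\newcommand{\true}{\textup{\textsc{true}}}
\newcommand{\false}{\textup{\textsc{false}}}
\let\geq\geqslant
\let\leq\leqslant

\title{A Simpler Algorithm for Computing Motorcycle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vigneron and Yan that the
motorcycle graph of $n$ motorcycles can be computed in $O(n^{4/3+\eps})$
time, for every $\eps>0$. Our algorithm is a five-line recursive
procedure that performs $O(n)$ operations on one standard ray shooting
data structure. It needs no event queue, no halving queries, no cycle
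detection, and no general position assumption.
\end{abstract}

\section{Introduction}

Suppose that $n$ motorcycles set off in the plane at the same time, each
with its own constant velocity, and that a motorcycle crashes when it
runs into the track of another one. The tracks that remain at the end
form the \emph{motorcycle graph}. Eppstein and Erickson~\cite{EE} defined
this graph in their work on the straight skeleton of a
polygon~\cite{AAAG}, and it is now known that the straight skeleton can
be obtained from a motorcycle graph in near-linear time~\cite{CMV}.

The first subquadratic algorithms for motorcycle graphs took
$O(n^{17/11+\eps})$ time~\cite{EE} and $O(n^{3/2}\log n)$
time~\cite{CV}. Both find the crashes in chronological order. Vigneron
and Yan~\cite{VY} abandoned this order and reached $O(n^{4/3+\eps})$.
Mamano et al.~\cite{Mamano} later gave a simpler algorithm with the same
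bound.

It is easy to guess where a motorcycle will crash: a ray shooting query
finds the first point of its route that another motorcycle is due to
visit no later than it does. The difficulty is that the other motorcycle
may itself crash on the way. A single crash can spoil a linear number of
guesses, and this can happen a linear number of times.

In this paper, we deal with this difficulty by asking only questions of
the form ``does motorcycle $i$ last until time $t$?'' To answer one, we
guess where $i$ crashes, and we ask recursively whether the other
motorcycle lasts long enough to get there. If it does, we have found the
crash of $i$. If it does not, the recursive call has found the crash of
the other motorcycle, and we guess again. So every guess that we check,
right or wrong, reveals a crash. Appendix~\ref{sec:example} shows a
complete execution.

\subsection{Our result and comparison with previous work}

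We prove that a motorcycle graph can be computed deterministically in
$O(n^{4/3+\eps})$ time on a real RAM, for arbitrary real input
(Theorem~\ref{th:main}). This is the main theorem of~\cite{VY}; our
contribution is the simpler proof. It relies on one external result, a
general-purpose data structure of Agarwal and Matou\v{s}ek~\cite{AM} for
ray shooting among curtains in $\mathbb R^3$.

\paragraph{Halving.}
The algorithm of Vigneron and Yan~\cite{VY} keeps two tracks and a stack
of target points for each motorcycle, as well as a global event queue. It
uses a planar ray shooting structure, also taken from~\cite{AM}, and a
second structure that halves the number of crossing points on a segment.
The proof shows that the tentative tracks never cross, deduces by a case
analysis that no motorcycle goes too far, and bounds the number of events
by $O(n\log n)$ through a sequence of nested segments. We need none of
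these steps. On the other hand, their planar queries also give faster
algorithms for some special inputs, which we do not consider here.

\paragraph{Nearest-neighbor chains.}
The closest work to ours is by Mamano et al.~\cite{Mamano}. Their
algorithm already makes only $O(n)$ queries to the curtain structure. We
take from it the idea of moving from a motorcycle to the owner of the
first curtain that it hits, and of clipping a curtain once its crash is
known. They maintain a chain of motorcycles whose fate is undetermined.
Each step branches on the status of the next motorcycle, the chain has to
be repaired after clipping, and a chain that closes up into a cycle has
to be detected and resolved by a separate argument. Cycles are the
delicate point: in Appendix~\ref{sec:example}, each of three motorcycles
first hits the curtain of the next, and yet one of them never crashes.

We remove all these cases by giving each call a deadline. A call that
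comes back to a motorcycle already under examination has such an early
deadline that it returns at once, so the algorithm never has to notice a
cycle. Deadlines also take care of simultaneous arrivals.

\paragraph{Recursive blocking tests.}
A recursion with a deadline was used by Burridge, Cowan and
Ma~\cite[Section~3]{BCM} to simulate rectangular Gilbert tessellations.
It tries the potential blockers in no particular order, and keeps no
record of its answers. Our observation is that such a recursion makes
only $O(n)$ calls in total, provided that it always tries the earliest
blocker and records the crashes that it finds.

\subsection{Notation and preliminaries}

Motorcycle $i\in\{1,\dots,n\}$ leaves the point $s_i$ at time $0$ with
velocity $\vec v_i\neq 0$. Its \emph{ray} is
$\{s_i+u\vec v_i : u\geq 0\}$, and for a point $p=s_i+u\vec v_i$ of this
ray we write $\tau(i,p)=u$. As in~\cite{VY}, it has a destination $d_i$
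on its ray, where it stops unless it has crashed before. We put
$D_i=\tau(i,d_i)$. Destinations at infinity are handled in the usual way.
By sorting the supporting lines, we find in $O(n\log n)$ time a box that
encloses the starting points and the vertices of the arrangement of these
lines. All crashes occur inside this box, so we can move these
destinations to its boundary.

The \emph{lifetime} $T_i$ is the time at which $i$ crashes or stops, and
the \emph{trajectory} of $i$ is the closed segment from $s_i$ to
$s_i+T_i\vec v_i$. Our task is to compute the lifetimes. Let $p$ be a
point on the rays of two distinct motorcycles $i$ and $j$. We say that
$j$ \emph{blocks} $i$ at $p$ if
\[
  \tau(j,p)\leq\tau(i,p) \qquad\text{and}\qquad \tau(j,p)\leq T_j .
\]
By definition, a motorcycle crashes at the first point where it is
blocked, so
\begin{equation}\label{eq:rule}
  T_i=\min\bigl(\{D_i\}\cup
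  \{\tau(i,p) : \text{some motorcycle blocks $i$ at $p$}\}\bigr).
\end{equation}
Supporting lines may be parallel, equal or concurrent, and several
motorcycles may arrive at a point together.

\section{Recursive Algorithm for Motorcycle Graphs}\label{sec:main}

We first describe the algorithm. Then we show that its answers are
correct, and finally we count its steps.

\subsection{Algorithm description}

For each motorcycle $i$ we store one number $b_i$, which will always be
an upper bound on $T_i$. Initially, $b_i=D_i$. Replacing the unknown
lifetime by this bound in the definition of blocking, we get the
following notion. A \emph{threat} to $i$ is a pair $(j,p)$, where
$j\neq i$ and $p$ lies on the rays of $i$ and $j$, such that
\[
  \tau(j,p)\leq\tau(i,p) \qquad\text{and}\qquad \tau(j,p)\leq b_j .
\]
The \emph{time} of this threat is $\tau(i,p)$. A \emph{threat query}
returns an earliest threat to a given motorcycle, with ties broken
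arbitrarily, or reports that there is none.

The procedure below decides whether $T_i\geq t$. We refer to
$\Reaches(i,t)$ as a call \emph{on} $i$ with \emph{deadline} $t$. The
whole algorithm consists in calling $\Reaches(i,b_i)$ for $i=1,\dots,n$,
and then returning $b_1,\dots,b_n$.

\begin{algorithm}[H]
\caption{$\Reaches(i,t)$}
\begin{algorithmic}[1]
\While{there is a threat to $i$ of time less than $t$}\label{l:test}
  \State Let $(j,p)$ be an earliest threat to $i$.\label{l:pick}
  \If{$\Reaches(j,\tau(j,p))$}\label{l:rec}
    \State Set $b_i\gets\tau(i,p)$ and \textbf{return} \false.\label{l:cut}
  \EndIf
\EndWhile
\State \textbf{return} \true.
\end{algorithmic}
\end{algorithm}

Lines~\ref{l:test} and~\ref{l:pick} together cost one threat query. The
two inequalities that define a threat show that deadlines decrease along
the recursion, since $\tau(j,p)\leq\tau(i,p)<t$, and that every call
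$\Reaches(i,t)$ starts with $t\leq b_i$.

\subsection{Proof of correctness}\label{sec:correctness}

\begin{lemma}\label{lem:correct}
If $\Reaches(i,t)$ returns \true, then $T_i\geq t$. If it returns \false,
then $T_i<t$, and the value that it assigns to $b_i$ is $T_i$.
\end{lemma}
\begin{proof}
We use induction on the order in which calls return. Consider a call
$\Reaches(i,t)$. Before its last statement, every assignment at
Line~\ref{l:cut} was made by a call that has already returned. So up to
this moment, $T_k\leq b_k\leq D_k$ for all $k$. In particular,
$t\leq D_i$, and if $j$ blocks $i$ at $p$, then $(j,p)$ is a threat to
$i$. By~\eqref{eq:rule}, it follows that for any $u\leq t$,
\begin{equation}\label{eq:safe}
  \text{if no threat to $i$ has time less than $u$, then $T_i\geq u$.}
\end{equation}

If the call returns \true, we apply~\eqref{eq:safe} with $u=t$.

If it returns \false, let $(j,p)$ be the last threat that it chose. This
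was an earliest threat, so~\eqref{eq:safe} gives $T_i\geq\tau(i,p)$. The
recursive call returned \true, so $T_j\geq\tau(j,p)$ by induction. Thus
$j$ blocks $i$ at $p$, and~\eqref{eq:rule} gives $T_i\leq\tau(i,p)$.
Hence $T_i=\tau(i,p)<t$.
\end{proof}

So $b_i$ can only change from $D_i$ to $T_i$. After the top-level call
$\Reaches(i,b_i)$, we have $b_i=T_i$: either the call returned \false\
and assigned this value, or it returned \true, and then
$b_i\leq T_i\leq b_i$. The output is therefore correct, provided that the
algorithm halts. We prove this next.

\subsection{Analysis}

Suppose that, after $P(n)$ preprocessing time, we can answer a threat
query or change a bound $b_i$ in amortized time $Q(n)$.

\begin{theorem}\label{th:reduction}
The algorithm computes the motorcycle graph in $O(P(n)+nQ(n))$ time.
\end{theorem}

The algorithm does a constant amount of other work per threat query, so
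it suffices to prove the following.

\begin{lemma}\label{lem:count}
The algorithm halts after at most $4n$ threat queries and at most $n$
executions of Line~\ref{l:cut}.
\end{lemma}
\begin{proof}
The bounds never increase, so no new threat ever appears. Suppose that a
call on $i$ chooses at Line~\ref{l:pick} a threat $(j,p)$ of time $u$.
From then on, no threat to $i$ has time less than $u$, and thus any new
call $\Reaches(i,t')$ with $t'\leq u$ returns \true\ without recursing.
This applies to two kinds of calls on $i$:
\begin{itemize}
\item[(a)] Those made during the ensuing execution of Line~\ref{l:rec}.
As deadlines decrease along the recursion, they have
$t'\leq\tau(j,p)\leq u$.
\item[(b)] If Line~\ref{l:cut} is executed next, all those made
afterwards. They have $t'\leq b_i=u$.
\end{itemize}
If two calls on $i$ returned \false, the one that started later would be
of kind (a) or (b) with respect to the other, which is impossible. So at
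most $n$ calls return \false. A recursive call that returns \true\ makes
its caller return \false\ immediately, so at most $n$ recursive calls
return \true.

Thus at most $2n$ recursive calls ever return. By (a), the calls that are
waiting at Line~\ref{l:rec} at any moment are on distinct motorcycles, so
at most $n$ recursive calls are unfinished. Hence the number of calls is
finite. As each iteration of the loop makes a call, the algorithm halts.

Finally, each threat query is followed either by a recursive call, which
happens at most $2n$ times, or by returning \true, which happens in at
most $n$ recursive calls and $n$ top-level calls.
\end{proof}

\section{Auxiliary Data Structure}

It remains to answer threat queries. Following Eppstein and
Erickson~\cite{EE}, we regard time as a third, vertical coordinate. The
\emph{curtain} of a closed segment in $\mathbb R^3$ is the set of points
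that lie on this segment or vertically above it. (Curtains usually hang
downward, which is the same up to a reflection.) We use the same result
as Mamano et al.~\cite{Mamano}.

\begin{theorem}[Agarwal and Matou\v{s}ek~\cite{AM}]\label{th:AM}
For every $\eps>0$, a set of at most $n$ possibly intersecting curtains
in $\mathbb R^3$ can be stored in a deterministic data structure with
$O(n^{4/3+\eps})$ preprocessing time, so that the first curtain met by a
query ray is found in $O(n^{1/3+\eps})$ time, and a curtain is inserted
or deleted in $O(n^{1/3+\eps})$ amortized time.
\end{theorem}

Let $r_i$ be the ray $\{(s_i+u\vec v_i,\,u) : u\geq 0\}$ in
$\mathbb R^3$, and let $C_i$ be the curtain of the part of $r_i$ where
$u\leq b_i$. For $j\neq i$, the point $(p,\tau(i,p))$ of $r_i$ lies in
$C_j$ exactly when $p$ is on the ray of $j$, with $\tau(j,p)\leq b_j$ and
$\tau(j,p)\leq\tau(i,p)$. This is the definition of a threat. So an
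earliest threat to $i$ is given by the first curtain other than $C_i$
that $r_i$ meets.

We store $C_1,\dots,C_n$ in the structure of Theorem~\ref{th:AM}. To
answer a threat query for $i$, we delete $C_i$, shoot $r_i$, and insert
$C_i$ again. To change $b_i$, we replace $C_i$. Thus
$P(n)=O(n^{4/3+\eps})$ and $Q(n)=O(n^{1/3+\eps})$, and
Theorem~\ref{th:reduction} gives the main result.

\begin{theorem}\label{th:main}
For every $\eps>0$, the motorcycle graph of $n$ motorcycles can be
computed deterministically in $O(n^{4/3+\eps})$ time.
\end{theorem}

\paragraph{Remark.}
The ray $r_i$ runs in the plane of $C_j$ only when $i$ and $j$ have the
same supporting line. The data structure may be allowed to ignore such
curtains. Sort the motorcycles of each supporting line by starting point.
If $\overline{s_id_i}$ contains the starting point of another motorcycle
of the same line, move $d_i$ back to the first such point. This changes
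no trajectory, as $i$ is blocked there. Now no motorcycle passes another
starting point of its own line. So among the motorcycles of this line,
only the next one ahead of $i$ can give a threat to $i$ of time less than
$D_i$, and we can test it directly in constant time.

\appendix

\section{Example}\label{sec:example}

Consider the three motorcycles below, with $D_1=D_2=D_3=10$. At the
start, each of them has exactly one threat, and these threats form the
cycle $1\to2\to3\to1$.
\[
\begin{array}{c|cc|cccc}
 i & s_i    & \vec v_i & j & p     & \tau(i,p) & \tau(j,p)\\ \hline
 1 & (-3,6) & (1,-1)   & 2 & (3,0) & 6         & 5\\
 2 & (-2,0) & (1,0)    & 3 & (0,0) & 2         & 1\\
 3 & (0,-1) & (0,1)    & 1 & (0,3) & 4         & 3
\end{array}
\]
The three top-level calls run as follows.
\begin{itemize}
\item $\Reaches(1,10)$ calls $\Reaches(2,5)$, which calls
$\Reaches(3,1)$. The threat to motorcycle~3 comes after this deadline, so
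the last call returns \true. Then $\Reaches(2,5)$ sets $b_2=2$ and
returns \false. The threat to motorcycle~1 has now disappeared, and
$\Reaches(1,10)$ returns \true.
\item $\Reaches(2,2)$ returns \true\ at once.
\item $\Reaches(3,10)$ calls $\Reaches(1,3)$, which returns \true. So it
sets $b_3=4$ and returns \false.
\end{itemize}
The lifetimes are $T_1=10$, $T_2=2$ and $T_3=4$. Motorcycle~1 arrives at
its destination, so a cycle of earliest threats need not be a cycle of
crashes.

\end{document}
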